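\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Pl}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vep}{\varepsilon}

\title{Inverse problems for regular variation\\ with typical matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a matrix-weighted sum of iid vectors, or the product of a random matrix and an independent vector, is regularly varying, must the underlying vectors be regularly varying? This is known for diagonal matrices whose Mellin transforms do not vanish, and for finite sums with one dominant coefficient. We prove that for general matrices the answer is typically positive, for all admissible indices at once. In every dimension $d\ge2$ it is positive for a dense $G_\delta$ set of coefficient sequences and for a dense $G_\delta$ set of laws of the random matrix. For independent Gaussian coefficients with arbitrary prescribed $p$-summable amplitudes it is positive with probability at least $1-Ce^{-cd}$. The proofs replace Fourier analysis by a volume comparison and by an inequality for free creation operators.
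\end{abstract}

\section{Introduction}

Linear operations tend to preserve regular variation. The inverse problem asks whether they can also create it. Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS} solved this problem for positive scalar coefficients. They found exceptions, but observed that in most cases a regularly varying output seems to require a regularly varying input. Damek, Mikosch, Rosi\'nski and Samorodnitsky \cite{DMRS} went on to signed coefficients and diagonal matrices, and left general matrices open. We show that the observation of \cite{JMRS} is a theorem for general matrices, in terms of both category and measure.

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\R^d_0=\R^d\setminus\{0\}$. A random vector $X$ is \emph{regularly varying with index $\alpha>0$} if, as $s\to\infty$, the measures $P(s^{-1}X\in\cdot)/P(|X|>s)$ converge vaguely on $[-\infty,\infty]^d\setminus\{0\}$ to a non-null measure $\mu_X$ carried by $\R^d_0$, with $\mu_X(t\,\cdot)=t^{-\alpha}\mu_X$ for $t>0$. We call $\mu_X$ the \emph{tail measure}. Our results concern the two models of \cite{DMRS}.

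\begin{example}[Weighted sums]\label{ex:sums}
For $p>0$ let $\F_p$ be the space of sequences $(\Psi_j)_{j\ge1}$ of real $d\times d$ matrices with $\sum_j\|\Psi_j\|^p<\infty$, with its complete $\ell^p$ metric. We call its elements \emph{filters}. Let $Z_1,Z_2,\dots$ be independent copies of $Z$ such that
\begin{equation}\label{eq:sum}
X=\sum_{j=1}^\infty\Psi_jZ_j
\end{equation}
converges a.s. Conditions under which $X$ inherits regular variation from $Z$ are given in \cite{HS}. A filter is \emph{$\alpha$-regular variation determining} if, for every such $Z$, regular variation of $X$ with index $\alpha$ implies the same for $Z$.

Let $\alpha>p$. For positive scalars $\psi_j$ the criterion of \cite{JMRS} is that $\sum_j\psi_j^{\alpha+i\theta}\neq0$ for all real $\theta$. For diagonal matrices, \cite[Section 3]{DMRS} gives a sufficient condition of the same kind. The only result for general non-diagonal matrices that we know of is in \cite[Section 5]{DMRS}. It concerns finite sums with invertible coefficients satisfying
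\begin{equation}\label{eq:dom}
\min_{|x|=1}|\Psi_1x|^\alpha>\sum_{j\ge2}\|\Psi_j\|^\alpha ,
\end{equation}
possibly after all of them are multiplied by a common matrix. We prove the following.
\begin{enumerate}
\item[(a)] For $d\ge2$, every filter in a dense $G_\delta$ subset of $\F_p$ is $\alpha$-regular variation determining for all $\alpha>p$.
\item[(b)] Fix scalars with $0<\sum_j|a_j|^p<\infty$, and let the $G_j$ be independent standard Gaussian matrices. With probability at least $1-Ce^{-cd}$, the filter $(a_jG_j)$ is $\alpha$-regular variation determining for all $\alpha>p$.
\item[(c)] If the law of $Z$ is fixed in advance and is not regularly varying, then in every dimension the filters of a given finite length that make $X$ regularly varying form a Lebesgue null set.
\end{enumerate}
Statements (a) and (b), in which one filter works for all noises, are the main results. Statement (a) concerns a space in which the diagonal filters are nowhere dense. In (b), if at least two $a_j$ are non-zero, the probability of \eqref{eq:dom} tends to zero as $d\to\infty$.
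\end{example}

\begin{example}[Products]\label{ex:prod}
For $r>0$ let $\Pl_r$ be the space of laws of random $d\times d$ matrices $A$ with $E\|A\|^r<\infty$. Convergence in $\Pl_r$ means weak convergence together with convergence of $E\|A\|^r$, and this topology is Polish. If $Z$ is independent of $A$ and regularly varying with index $\alpha<r$, then so is $X=AZ$, barring degeneracy \cite{BDM}. Converses under non-vanishing conditions are proved in \cite{JMRS} for positive scalar $A$ and in \cite[Section 4]{DMRS} for diagonal $A$. We prove that for $d\ge2$ the converse holds, for all $\alpha<r$, on a dense $G_\delta$ subset of $\Pl_r$.
\end{example}

As in \cite{JMRS,DMRS}, both problems reduce to a cancellation property of measures. There it is established by Wiener's Tauberian method, which uses commutativity. A related equation for generic rotations is treated in \cite{CGP} by spherical harmonics, which uses compactness. Neither is available here. Section~\ref{sec:generic} proves the generic cancellation property, and Section~\ref{sec:gauss} treats Gaussian coefficients. The inverse theorems are deduced in Sections~\ref{sec:sums} and~\ref{sec:products}. One natural question remains open; see Remark~\ref{rk:open}.

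\section{The generic cancellation property}\label{sec:generic}

We identify a filter with the measure $\rho=\sum_j\delta_{\Psi_j}$ on the space of matrices. For products, $\rho$ is the law of $A$. Throughout this section
\[
(\X,J)=(\F_p,(p,\infty))\qquad\text{or}\qquad(\X,J)=(\Pl_r,(0,r)).
\]
Let $C_c$ be the space of continuous functions on $\R^d$ with compact support in $\R^d_0$. For $f\in C_c$ put $P_\rho f(x)=\int f(Mx)\,\rho(dM)$. This is jointly continuous in $(\rho,x)\in\X\times\R^d$: for filters the sum is locally finite, and for laws it follows from weak convergence. Also
\begin{equation}\label{eq:bound}
|P_\rho f(x)|\le C_{f,\beta}\,|x|^\beta\int\|M\|^\beta\rho(dM),\qquad\beta\in J,
\end{equation}
and the last integral is locally bounded on $\X$.

Let $\M_\alpha$ be the space of signed Radon measures $\sigma$ on $\R^d_0$ with
\[
\|\sigma\|_\alpha=\sup_{t>0}\,t^\alpha|\sigma|(|x|>t)<\infty .
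\]
We write $M_*\sigma$ for the image of $\sigma$ under a matrix or scalar $M$, restricted to $\R^d_0$. Then $\|M_*\sigma\|_\alpha\le\|M\|^\alpha\|\sigma\|_\alpha$, with equality for scalars. For $\alpha\in J$ define
\[
\sigma\circledast\rho=\int M_*\sigma\,\rho(dM),\qquad\text{so that}\qquad(\sigma\circledast\rho)(f)=\sigma(P_\rho f).
\]
Call $\rho$ \emph{$\alpha$-cancellative} if $\sigma\in\M_\alpha$ and $\sigma\circledast\rho=0$ imply $\sigma=0$.

\begin{theorem}\label{t:generic}
Let $d\ge2$. The set of $\rho\in\X$ that are $\alpha$-cancellative for every $\alpha\in J$ is a dense $G_\delta$ in $\X$.
\end{theorem}

\begin{remark}
For $d=1$ this is false in $\F_p$. Take $0<b<1$ with $2b^p>1$. For every filter near $(1,-b,-b,0,\dots)$, the function $\sum_j\operatorname{sign}(\psi_j)|\psi_j|^\alpha$ changes sign on $(p,\infty)$. At a zero, the measure $\sigma(dx)=\operatorname{sign}(x)|x|^{-\alpha-1}dx$ satisfies $\sigma\circledast\rho=0$.
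\end{remark}

The proof takes four lemmas. For $\phi\in C_c$ let
\[
F_\phi=\bigl\{(\rho,\alpha):\ \text{some $\sigma$ satisfies }\|\sigma\|_\alpha\le1,\ \sigma(\phi)\ge1,\ \sigma\circledast\rho=0\bigr\}.
\]

\begin{lemma}\label{l:closed}
The set $F_\phi$ is closed in $\X\times J$.
\end{lemma}

\begin{proof}
Let $(\rho_n,\alpha_n)\to(\rho,\alpha)$, with corresponding measures $\sigma_n$. Along a subsequence, $\sigma_n$ converges vaguely to some $\sigma$, and $\|\sigma\|_\alpha\le1$, $\sigma(\phi)\ge1$. For $f\in C_c$ we have $P_{\rho_n}f\to P_\rho f$ locally uniformly. By \eqref{eq:bound}, used with one exponent on each side of $\alpha$, the contributions of small and large $|x|$ to $\sigma_n(P_{\rho_n}f)$ are uniformly small. Hence $\sigma(P_\rho f)=0$.
\end{proof}

By a \emph{system} we mean a finite list of $q\ge2$ invertible matrices $\Psi_j$, repetitions allowed, with weights $0<c_j\le1$. We write $\rho=\sum_{j\le q}c_j\delta_{\Psi_j}$. Systems with unit weights, followed by zero matrices, are dense in $\F_p$. Systems normalized to have total mass one are dense in $\Pl_r$. Normalization does not affect the equation $\sigma\circledast\rho=0$, and we leave it implicit.

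An \emph{$\alpha$-gauge} is a continuous function $V$ on $\R^d$ that is positive on $\R^d_0$ and satisfies $V(ty)=t^\alpha V(y)$ for $t>0$. A system defines a monotone, positively homogeneous map on $\alpha$-gauges,
\[
\T V(y)=\min_{j}\ \frac1{c_j}\sum_{k\ne j}c_k\,V(\Psi_k\Psi_j^{-1}y).
\]
An atom of the output at $y$ can be removed by placing an atom of the input at $\Psi_j^{-1}y$. This creates $q-1$ new atoms, and $\T V(y)$ is their least total cost. Put
\[
V^\alpha_n=\T^n(|\cdot|^\alpha),\qquad
\lambda(\rho,\alpha)=\inf\{\theta>0:\ \T V\le\theta V\text{ for some $\alpha$-gauge }V\}.
\]
If $\max_{|y|=1}V_n^\alpha(y)=\theta^n$, then $V=\min_{0\le t<n}\theta^{-t}V_t^\alpha$ satisfies $\T V\le\theta V$. Therefore
\begin{equation}\label{eq:growth}
\max_{|y|=1}V_n^\alpha(y)\ge\lambda(\rho,\alpha)^n,\qquad n\ge1 .
\end{equation}

The next lemma rests on the fact that, if the cost can be reduced at every point, then a single index $j$ reduces it everywhere.

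\begin{lemma}\label{l:volume}
If $d\ge2$ and $\lambda(\rho,\alpha)<1$, then the system $\rho$ is $\alpha$-cancellative.
\end{lemma}

\begin{proof}
Take an $\alpha$-gauge with $\T V\le\theta V$, $\theta<1$. Put $\Phi_j=c_j^{1/\alpha}\Psi_j$ and
\[
E_j=\Bigl\{x\in\R^d_0:\ \sum_{k\ne j}V(\Phi_kx)\le\theta V(\Phi_jx)\Bigr\}.
\]
These cones are closed in $\R^d_0$. They are disjoint, because on $E_j$ the index $j$ is the unique maximizer of $V(\Phi_kx)$. The inequality $\T V\le\theta V$ says that the sets $\Phi_jE_j$ cover $\R^d_0$.

Let $B=\{V\le1\}$, $K=\bigcap_k\Phi_k^{-1}B$ and $D=\max_k|\det\Phi_k|$. If $x\in E_j$ and $\Phi_jx\in B$, then $x\in K$. So the sets $\Phi_j(K\cap E_j)$ cover $B\setminus\{0\}$, and
\[
\vol B\le D\sum_j\vol(K\cap E_j)\le D\vol K\le\vol B<\infty.
\]
Thus the open cone $\R^d_0\setminus\bigcup_jE_j$ meets $K$ in a null set. As $K$ is a neighbourhood of the origin, this cone is empty. Since $\R^d_0$ is connected, $E_j=\R^d_0$ for some $j$.

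For $k\neq j$ put $T_k=\Psi_k\Psi_j^{-1}$ and $\gamma_k=c_k/c_j$. Then $\sum_{k\ne j}\gamma_kV(T_ky)\le\theta V(y)$ for all $y$. Iterating this and applying it to the vectors of a basis gives
\[
\sum_{k_1,\dots,k_n\ne j}\gamma_{k_1}\cdots\gamma_{k_n}\|T_{k_1}\cdots T_{k_n}\|^\alpha\le C\theta^n .
\]
If $\sigma\in\M_\alpha$ and $\sigma\circledast\rho=0$, then $\tau=\Psi_{j*}\sigma$ satisfies $\tau=-\sum_{k\ne j}\gamma_kT_{k*}\tau$. Iterating as in \cite[Section 5]{DMRS}, we obtain $\|\tau\|_\alpha\le C\theta^n\|\tau\|_\alpha$ for all $n$. Hence $\sigma=0$.
\end{proof}

A small perturbation disposes of the borderline case $\lambda=1$, for all indices at once.

\begin{lemma}\label{l:double}
Let $d\ge2$, $0<b\le1$ and $0<\vep<1$. Given a system $\rho$, let $\rho'=\rho+b\sum_jc_j\delta_{\vep\Psi_j}$, and put $\kappa=b\vep^\alpha$. If $\lambda(\rho,\alpha)<1$, then $\rho'$ is $\alpha$-cancellative. Otherwise $\lambda(\rho',\alpha)\ge\min(1+\kappa,\kappa^{-1})>1$.
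\end{lemma}

\begin{proof}
If $\sigma\in\M_\alpha$ and $\sigma\circledast\rho'=0$, then $\tau=\sigma\circledast\rho$ satisfies $\tau=-b\,\vep_*\tau$. So $\|\tau\|_\alpha=\kappa\|\tau\|_\alpha$ and $\tau=0$. The first claim now follows from Lemma~\ref{l:volume}.

In the map $\T'$ of $\rho'$, the sum belonging to $\Psi_j$ contains all its old terms and the term $\kappa V(y)$ coming from $\vep\Psi_j$. The sum belonging to $\vep\Psi_j$ contains the term $\kappa^{-1}V(y)$ coming from $\Psi_j$. Hence
\[
\T'V\ge\min(\T V+\kappa V,\ \kappa^{-1}V).
\]
If $\T'V\le\theta V$ with $\theta<\min(1+\kappa,\kappa^{-1})$, it follows that $\T V\le(\theta-\kappa)V$, and so $\lambda(\rho,\alpha)<1$.
\end{proof}

When the cost grows, we add coefficients that are nearly of rank one. They concentrate the input near a line, where it is too expensive to cancel. To make this precise, call a finite sequence $w$ in $\{1,\dots,q\}$ a \emph{word} if neighbouring letters are distinct. Define $\Gamma_\emptyset=\Id$ and
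\[
\Gamma_{wj}=\Psi_j^{-1}\Gamma_w\quad\text{if the length $|w|$ is even},\qquad
\Gamma_{wj}=\Psi_j\Gamma_w\quad\text{if it is odd}.
\]
A system and unit vectors $v_1,\dots,v_m$ are in \emph{general position} if $\Gamma_wv_i$ and $\Gamma_{w'}v_{i'}$ are linearly independent whenever $(w,i)\ne(w',i')$.

For $d\ge2$ this holds for almost every choice of the matrices and vectors. Indeed, $PGL_d(\R)$ contains a free group of rank $q$, so for $w\ne w'$ the matrix $\Gamma_w^{-1}\Gamma_{w'}$ is scalar only on a proper algebraic set of tuples. The eigenvectors of a non-scalar matrix form a null set, and the case $i\ne i'$ is immediate.

\begin{lemma}\label{l:spike}
Let $e$ be a unit vector and let $\phi\in C_c$ have support in $\{\langle e,x\rangle>0\}$. Let $I\subset J$ be a compact interval, $a>0$ and $\Lambda\ge2$. There is a constant $C_0$, depending only on these data, with the following property.

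Suppose that a system $\rho$ with $\|\Psi_j^{\pm1}\|\le\Lambda$ and unit vectors $v_1,\dots,v_m$ are in general position, and that for some $c_0>0$, $n\ge1$ and $I'\subset I$,
\begin{equation}\label{eq:big}
c_0\max_iV_n^\alpha(v_i)\ge C_0n+1,\qquad\alpha\in I'.
\end{equation}
Put $B_i=a\,v_ie^\top+h\,\Id$ and $\rho_h=\rho+c_0\sum_{i\le m}\delta_{B_i}$. Then for all sufficiently small $h>0$ we have $(\rho_h,\alpha)\notin F_\phi$ for every $\alpha\in I'$.
\end{lemma}

\begin{proof}
Fix $\alpha\in I'$, an index $i$ attaining the maximum in \eqref{eq:big}, and $v=v_i$. We omit the superscript $\alpha$. All requirements on $h$ below are uniform in $\alpha$ and $i$.

Define numbers $u_w$ for words of even length at most $2n$ as follows. Put $u_\emptyset=V_n(v)$. If $|w|=2t<2n$ and $wjk$ is a word, put
\[
u_{wjk}=-\frac{c_ju_w\,V_{n-t-1}(\Gamma_{wjk}v)}{\sum_{l\ne j}c_lV_{n-t-1}(\Gamma_{wjl}v)} .
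\]
The denominator is at least $c_jV_{n-t}(\Gamma_wv)$. By induction, $|u_w|\le V_{n-t}(\Gamma_wv)$ whenever $|w|=2t\le 2n$. In particular,
\begin{equation}\label{eq:u}
c_ju_w+\sum_{k\ne j}c_ku_{wjk}=0\quad\text{if }|w|<2n,\qquad
|u_w|\le|\Gamma_wv|^\alpha\quad\text{if }|w|=2n .
\end{equation}
For small $h>0$ the matrix $B_i$ is invertible. Define functions in $C_c$ by
\[
\phi_w=\phi\circ(\Gamma_wB_i)^{-1},\qquad f=\sum_{|w|=0,2,\dots,2n}u_w\phi_w .
\]
For $w$ of even length, $\phi_w\circ\Psi_j$ equals $\phi_{w'}$ if $w=w'j$, and equals $\phi_{wj}$ if $w$ does not end in $j$. So the first relation in \eqref{eq:u} gives
\begin{equation}\label{eq:Pf}
P_\rho f=\sum_{|wj|=2n+1}c_ju_w\,\phi_{wj}.
\end{equation}

Choose $0<s_0<s_1$ such that $s_0\le a\langle e,x\rangle\le s_1$ on the support of $\phi$. The support of $\phi_w$ lies within distance $O(h)$ of the segment $[s_0,s_1]\,\Gamma_wv$. By general position these segments are disjoint. Hence, for small $h$, the terms of \eqref{eq:Pf} have disjoint supports, and on the support of $\phi_{wj}$ we have
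\[
\tfrac12s_0|\Gamma_{wj}v|\le|x|\le2s_1|\Gamma_{wj}v| .
\]
Since $|\Gamma_wv|\le\Lambda|\Gamma_{wj}v|$, the second relation in \eqref{eq:u} yields
\[
|P_\rho f(x)|\le\|\phi\|_\infty\,(2\Lambda/s_0)^\alpha\,|x|^\alpha\;
\mathbf 1\bigl\{\tfrac12s_0\Lambda^{-2n-1}\le|x|\le2s_1\Lambda^{2n+1}\bigr\}.
\]
If $\|\sigma\|_\alpha\le1$, the integral of $|x|^\alpha$ against $|\sigma|$ over a dyadic shell is at most $2^\alpha$. Thus $|\sigma(P_\rho f)|\le C_0n$, with $C_0$ depending only on the stated data.

It remains to consider the new coefficients. We have $\phi_\emptyset\circ B_i=\phi$. If $(w,l)\ne(\emptyset,i)$, general position shows that the support of $\phi_w$ stays at a distance at least $\gamma>0$ from the line $\R v_l$ as $h\to0$. The distance from $B_lx$ to that line is at most $h|x|$. So $\phi_w\circ B_l$ vanishes for $|x|<\gamma/h$, and its $\sigma$-integral is $O(h^\alpha)$. The $u_w$ do not depend on $h$ and are bounded for $\alpha\in I$. Consequently, if $\|\sigma\|_\alpha\le1$ and $\sigma(\phi)\ge1$, then
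\[
(\sigma\circledast\rho_h)(f)\ge c_0V_n(v)-C_0n-O(h^{\min I})\ge1-O(h^{\min I}),
\]
uniformly in $\sigma$ and $\alpha$. This is positive for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Choose a countable family of functions $\phi\in C_c$, each supported in an open coordinate half-space, such that every non-zero signed Radon measure satisfies $\sigma(\phi)\ge1$ for one of them. The complement of the set in the theorem is then a countable union of sets
\[
F_{\phi,I}=\{\rho\in\X:\ (\rho,\alpha)\in F_\phi\text{ for some }\alpha\in I\},
\]
with $I\subset J$ a compact interval. These sets are closed by Lemma~\ref{l:closed}. By Baire's theorem it suffices to find, in any non-empty open $U\subset\X$, a point outside $F_{\phi,I}$.

Take a system $\rho\in U$ and form $\rho'\in U$ as in Lemma~\ref{l:double}. For filters we use $b=1$ and $\vep$ small; for laws, $\vep=1/2$ and $b$ small. Let $I_1=\{\alpha\in I:\lambda(\rho,\alpha)\ge1\}$. If $I_1$ is empty, then $\rho'\notin F_{\phi,I}$. Otherwise there is $\theta>1$ with $\lambda(\rho',\alpha)\ge\theta^2$ for all $\alpha\in I_1$.

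Let $\Lambda\ge2$ strictly exceed the norms of the matrices of $\rho'$ and of their inverses, and define $\eta>0$ by $\Lambda^{2\eta}=\theta$. Choose $\alpha_1,\dots,\alpha_m\in I_1$ such that
\[
I_1\subset I':=I\cap\bigcup_{i\le m}(\alpha_i-\eta,\alpha_i+\eta).
\]
The system $\rho'$ is $\alpha$-cancellative for every $\alpha$ in the compact set $I\setminus I'$. By Lemma~\ref{l:closed}, it has a neighbourhood $U'\subset U$ such that $U'\times(I\setminus I')$ is disjoint from $F_\phi$.

Next fix $a$ and $c_0$ so that we stay in $U'$ if we change the matrices of $\rho'$ slightly and add $m$ matrices of norm at most $2a$ and weight $c_0$. For filters take $c_0=1$ and $a$ small; for laws, $a=1$ and $c_0$ small. Let $C_0$ be given by Lemma~\ref{l:spike}, and choose $n$ with $c_0\theta^n/2\ge C_0n+1$.

By \eqref{eq:growth} there are unit vectors with $V_n^{\alpha_i}(v_i)\ge\theta^{2n}$ for the system $\rho'$. A slight change of the matrices and vectors puts them in general position and retains $V_n^{\alpha_i}(v_i)\ge\theta^{2n}/2$. Now $V_n^\alpha(v_i)$ is a minimum of positive linear combinations of numbers $t^\alpha$ with $\Lambda^{-2n}\le t\le\Lambda^{2n}$, where neither the coefficients nor the bases $t$ depend on $\alpha$. Therefore
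\[
V_n^\alpha(v_i)\ge\Lambda^{-2n\eta}\,V_n^{\alpha_i}(v_i)\ge\theta^n/2,\qquad|\alpha-\alpha_i|<\eta .
\]
So \eqref{eq:big} holds for the perturbed system. For small $h$, Lemma~\ref{l:spike} gives a point $\rho_h\in U'$ with $(\rho_h,\alpha)\notin F_\phi$ for all $\alpha\in I'$. Hence $\rho_h\notin F_{\phi,I}$.
\end{proof}

\section{The cancellation property for Gaussian matrices}\label{sec:gauss}

A set of second category can have measure zero, and the proof above needs filters of unbounded length. The next theorem is a counterpart in measure, and it also covers sums of a fixed length. Let $G_1,G_2,\dots$ be independent $d\times d$ matrices with iid $N(0,1/d)$ entries. The variance is chosen for convenience, since a common scalar factor does not affect cancellation.

\begin{theorem}\label{t:gauss}
Let $p>0$ and let $(a_j)$ be real numbers with $0<\sum_j|a_j|^p<\infty$. There are $C,c>0$, depending only on $p$ and $(a_j)$, such that for every $d$
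\[
P\bigl((a_jG_j)\text{ is $\alpha$-cancellative for all }\alpha>p\bigr)\ge1-Ce^{-cd}.
\]
If at least three $a_j$ are non-zero, then with probability at least $1-Ce^{-cd}$ all filters in some neighbourhood of $(a_jG_j)$ in $\F_p$ have this property.
\end{theorem}

We use the following results. Let $l_{\pm1},\dots,l_{\pm q}$ be the creation operators of $2q$ orthonormal vectors on a full Fock space. They are isometries with mutually orthogonal ranges, and the operators $\g_j=l_j+l_{-j}^*$ form a free circular system \cite{VDN}. Schultz \cite{Sch}, extending the theorem of Haagerup and Thorbj\o rnsen \cite{HT} to real matrices, proved that
\begin{equation}\label{eq:strong}
\|Q(G_1,\dots,G_q)\|\longrightarrow\|Q(\g_1,\dots,\g_q)\|\qquad\text{a.s. as }d\to\infty
\end{equation}
for every $*$-polynomial $Q$, that is, every non-commutative polynomial in the variables and their adjoints. We also use the bound $P(\|G_1\|>2+u)\le e^{-du^2/2}$, $u>0$, from \cite{DS}. Estimating free operators through their creation and annihilation parts, as we do below, is a classical device; see \cite{Leh}.

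Given $n\ge1$ and invertible matrices $G_1,\dots,G_q$, $q\ge3$, consider the following game started at a unit vector $\xi_0$. In round $t=1,\dots,n$ the first player chooses $j_t\in\{1,2,3\}$. The second player replies with $k_t\in\{1,\dots,q\}\setminus\{j_t\}$. The number $R_t>0$ and the unit vector $\xi_t$ are then defined by
\[
G_{j_t}\xi_{t-1}=R_t\,G_{k_t}\xi_t .
\]
The first player wins if
\begin{equation}\label{eq:win}
|G_{j_t}\xi_{t-1}|>\tfrac13\quad\text{and}\quad R_t>\tfrac13\,2^{t/2},\qquad t=1,\dots,n.
\end{equation}
The product of the $R_t$ then grows faster than any exponential, and so outweighs the number of plays.

\begin{lemma}\label{l:game}
For all $n\ge1$ and $q\ge3$ there are $*$-polynomials $Q_1,\dots,Q_N$ and $\vep>0$ with the following property. If invertible matrices $G_1,\dots,G_q$ of any size satisfy
\begin{equation}\label{eq:test}
\|Q_i(G_1,\dots,G_q)\|<\|Q_i(\g_1,\dots,\g_q)\|+\vep,\qquad i\le N,
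\end{equation}
then the first player has a winning strategy from every unit vector.
\end{lemma}

\begin{proof}
Suppose not. Enumerating the polynomials with coefficients in $\mathbb Q+i\mathbb Q$, we obtain tuples $G^{(m)}$ with $\limsup_m\|Q(G^{(m)})\|\le\|Q(\g)\|$ for every $Q$, and unit vectors $\xi_0^{(m)}$ from which the first player has no winning strategy. The game is finite, so the second player has one. There are finitely many strategies, and we may assume that the same one wins for all $m$. From now on the second player follows it.

Let $\mathcal H$ be the ultraproduct of the complexified Euclidean spaces along a free ultrafilter. The norm inequalities show that $\g_j\mapsto(G_j^{(m)})_m$ defines a unital representation of $C^*(1,\g_1,\dots,\g_q)$ on $\mathcal H$. A representation of a $C^*$-subalgebra is a subrepresentation of the restriction of some representation of the larger algebra \cite[Proposition 2.10.2]{Dix}. Hence, on a Hilbert space containing $\mathcal H$, there are isometries with mutually orthogonal ranges, again denoted $l_{\pm j}$, such that $l_j+l_{-j}^*$ acts on $\mathcal H$ as $(G_j^{(m)})_m$. For a unit vector $\xi$ put $\pi_j(\xi)=|l_{-j}^*\xi|^2$. Then $\sum_j\pi_j(\xi)\le1$.

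Each sequence of moves of the first player defines unit vectors $\xi_t=(\xi_t^{(m)})_m\in\mathcal H$ and limits $R_t\in[0,\infty]$ along the ultrafilter. Write $j=j_t$, $k=k_t$ and $R_t=\tan\vartheta$ with $0\le\vartheta\le\pi/2$. The rule of the game becomes
\[
\cos\vartheta\;l_j\xi_{t-1}-\sin\vartheta\;l_k\xi_t=\sin\vartheta\;l_{-k}^*\xi_t-\cos\vartheta\;l_{-j}^*\xi_{t-1}.
\]
Since $j\ne k$, the left-hand side has norm one. Thus
\begin{equation}\label{eq:fock}
1\le\cos\vartheta\sqrt{\pi_j(\xi_{t-1})}+\sin\vartheta\sqrt{\pi_k(\xi_t)} .
\end{equation}
By the Cauchy--Schwarz inequality, $\pi_j(\xi_{t-1})+\pi_k(\xi_t)\ge1$. It follows that
\[
\sum_{i\ne k}\pi_i(\xi_t)\le\pi_j(\xi_{t-1}).
\]

Let the first player always choose $j_t\in\{1,2,3\}$ to minimize $\pi_j(\xi_{t-1})$, and call the minimum $z_t$. Then $z_1\le1/3$. At least two of the indices $1,2,3$ differ from $k_t$, so the last display gives $z_{t+1}\le z_t/2$. Hence $z_t\le2^{1-t}/3$, and
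\[
|(l_{j_t}+l_{-j_t}^*)\xi_{t-1}|\ge1-\sqrt{z_t}>\tfrac13 .
\]
If $R_t<\infty$, then \eqref{eq:fock} gives $\sqrt{1+R_t^2}\le\sqrt{z_t}+R_t$. So $2R_t\sqrt{z_t}\ge1-z_t\ge2/3$, and $R_t\ge2^{t/2}/\sqrt6$.

All the inequalities \eqref{eq:win} therefore hold strictly in the limit. They then hold for some $m$, which contradicts the choice of the second player's strategy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
One non-zero coefficient is trivial. Suppose there are two, say $\Psi_1$ and $\Psi_2$. Almost surely $T=\Psi_2^{-1}\Psi_1$ has no eigenvalue of modulus one. If $\sigma\in\M_\alpha$ and $\sigma\circledast\rho=0$, then $|\sigma|$ is $T$-invariant. So for either sign the set $\{x:|T^{\pm n}x|>R\text{ for all }n\ge N\}$ has mass at most $\|\sigma\|_\alpha R^{-\alpha}$. As $N\to\infty$, the union of these two sets increases to $\R^d_0$. Letting $R\to\infty$ gives $\sigma=0$.

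In the remaining case we may relabel, rescale and change signs so that all $a_j\ge0$ and $a_1,a_2,a_3\ge1$. Put
\[
\omega_t=\Bigl(3^{1+p}\sum_ka_k^p\Bigr)^t\,2^{-pt(t+1)/4},\qquad t\ge0 .
\]
Choose $n$ with $\omega_n<1/2$, and then $\eta>0$ with $3^{1+p}\eta\sum_{t<n}\omega_t<1/2$. After a further relabelling of the indices above $3$, choose $q\ge3$ such that $a_1,\dots,a_q>0$ and $3^p\sum_{k>q}a_k^p<\eta/2$. None of these choices depends on $d$.

Let $\mathcal O\subset\F_p$ be the open set of filters such that the matrices $\Psi_j/a_j$, $j\le q$, are invertible and satisfy \eqref{eq:test}, and $\sum_{k>q}\|\Psi_k\|^p<\eta$. We show that every filter in $\mathcal O$ is $\alpha$-cancellative for all $\alpha>p$.

Let $\sigma\in\M_\alpha$ and $\sigma\circledast\rho=0$. For $j\le3$ we have $\Psi_{j*}\sigma=-\sum_{k\ne j}\Psi_{k*}\sigma$ with $\Psi_j$ invertible. So for Borel sets $E\subset\R^d_0$,
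\begin{equation}\label{eq:polygon}
|\sigma|(E)\le\sum_{k\ne j}|\sigma|\bigl(\Psi_k^{-1}(\Psi_jE)\bigr),
\end{equation}
where $\Psi_k^{-1}$ denotes the preimage.

A given strategy wins from an open set of starting vectors. By Lemma~\ref{l:game} we can therefore assign to each $x\neq0$, in a Borel way, a strategy that wins from $x/|x|$. Fix $u>0$. For a history $h=(j_1,k_1,\dots,j_t,k_t)$ of $|h|=t$ rounds, let $E_h$ be the set of $x$ with $|x|>u$ whose strategy is consistent with $h$. For $t<n$, split $E_h$ into sets $E_{h,j}$, $j\le3$, according to the next move. Put
\[
W_h=\Psi_{k_t}^{-1}\Psi_{j_t}\cdots\Psi_{k_1}^{-1}\Psi_{j_1},\qquad b_h=\prod_{s=1}^t\frac{2^{s/2}}{3a_{k_s}} .
\]
The vector $W_hx$ is a positive multiple of $\xi_t$. So \eqref{eq:win} and $a_1,a_2,a_3\ge1$ give
\[
|W_hx|\ge b_h|x|\quad\text{on }E_h,\qquad|\Psi_jW_hx|\ge\tfrac13b_h|x|\quad\text{on }E_{h,j}.
\]

Apply \eqref{eq:polygon} to $E=W_hE_{h,j}$. A term with $k\le q$ equals $|\sigma|(W_{h'}E_{h'})$, where $h'=(h,j,k)$. A term with $k>q$ is at most $\|\sigma\|_\alpha(3\|\Psi_k\|/(ub_h))^\alpha$. Starting from the empty history and iterating $n$ times, we get $u^\alpha|\sigma|(|x|>u)\le\kappa(\alpha)\|\sigma\|_\alpha$, where
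\[
\kappa(\alpha)=\sum_{|h|=n}b_h^{-\alpha}+3\sum_{|h|<n}\ \sum_{k>q}\bigl(3\|\Psi_k\|/b_h\bigr)^\alpha .
\]
Since $\sum_{|h|=t}b_h^{-p}\le\omega_t$, we have $\kappa(p)<1$. In particular every base in these sums is less than one, so $\kappa(\alpha)<1$ for all $\alpha>p$. Taking the supremum over $u$ gives $\sigma=0$.

It remains to estimate the probability that $(a_jG_j)\notin\mathcal O$. On the set $\{\max_{j\le q}\|G_j\|\le3\}$, each $\|Q_i(G)\|$ is a Lipschitz function of the entries, with a constant independent of $d$. Extend it to a function of all tuples with the same Lipschitz constant. The two functions agree with probability at least $1-qe^{-d/2}$, so by \eqref{eq:strong} the medians of the extension converge to $\|Q_i(\g)\|$. Gaussian concentration now shows that \eqref{eq:test} fails with probability at most $Ce^{-cd}$.

Finally, $\sum_{k>q}a_k^p\|G_k\|^p\ge\eta$ requires $\sum_{k>q}a_k^p(\|G_k\|^p-3^p)_+\ge\eta/2$. The last sum has expectation at most $Ce^{-cd}$, and Markov's inequality finishes the proof.
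\end{proof}

\begin{example}\label{ex:three}
The exceptional event in Theorem~\ref{t:gauss} cannot be removed. In any dimension, take $\Psi_1$ invertible and $\Psi_k=-T_k\Psi_1$, $k=2,3$, where the $T_k$ have positive entries and satisfy
\[
\|T_k\|<1,\qquad|T_2x|^p+|T_3x|^p>1\quad\text{for }|x|=1 .
\]
Such triples form a non-empty open set.

For a probability measure $S$ on the non-negative part of the unit sphere, let $\alpha(S)>p$ be the unique solution of $\int\sum_k|T_kx|^\alpha S(dx)=1$. The continuous map
\[
S\mapsto\int\sum_k|T_kx|^{\alpha(S)}\,\delta_{T_kx/|T_kx|}\,S(dx)
\]
has a fixed point by the Schauder--Tychonoff theorem. The homogeneous measure $\nu$ with this angular part and index $\alpha(S)$ satisfies $T_{2*}\nu+T_{3*}\nu=\nu$. Then $\sigma=(\Psi_1^{-1})_*(\nu-\nu(-\,\cdot))$ is non-zero and $\sigma\circledast\rho=0$. So every triple in this open set has an index at which cancellation fails.
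\end{example}

\section{The inverse problem for weighted sums}\label{sec:sums}

We return to Example~\ref{ex:sums}.

\begin{theorem}\label{t:sums}
Let $p>0$.
\begin{enumerate}
\item[(i)] For $d\ge2$ there is a dense $G_\delta$ set of filters in $\F_p$ that are $\alpha$-regular variation determining for every $\alpha>p$.
\item[(ii)] If $0<\sum_j|a_j|^p<\infty$, then with probability at least $1-Ce^{-cd}$ the filter $(a_jG_j)$ is $\alpha$-regular variation determining for every $\alpha>p$. The constants $C,c>0$ depend only on $p$ and $(a_j)$.
\end{enumerate}
For these filters, whenever $X$ in \eqref{eq:sum} is regularly varying with index $\alpha>p$, the tail measure $\mu_Z$ is determined by $\mu_X$, and
\[
\frac{P(s^{-1}X\in\cdot)}{P(|Z|>s)}\stackrel{v}{\longrightarrow}\sum_j\Psi_{j*}\mu_Z,\qquad s\to\infty .
\]
\end{theorem}

The reduction to cancellation follows \cite{JMRS,DMRS}. We include the proof because our coefficients may be non-diagonal or singular. Put $H(s)=P(|X|>s)$ and $\nu_s=P(s^{-1}Z\in\cdot)/H(s)$.

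\begin{lemma}\label{l:reduce}
Let $(\Psi_j)\in\F_p$ with $\bigcap_j\ker\Psi_j=\{0\}$, and let $X$ in \eqref{eq:sum} be regularly varying with index $\alpha>p$. Then
\begin{equation}\label{eq:tail}
P(|Z|>s)\le CH(s),\qquad s>0.
\end{equation}
Every sequence $s\to\infty$ has a subsequence along which $\nu_s$ converges vaguely. Each limit $\nu$ has no mass at infinity, belongs to $\M_\alpha$, and satisfies $\nu\circledast\rho=\mu_X$.
\end{lemma}

\begin{proof}
Write $Y_j=\Psi_jZ_j$. If $b_j$ is a median of $|X-Y_j|$, independence gives $P(|Y_j|>s+b_j)\le2H(s)$. Also $|x|\le C\max_{j\le N}|\Psi_jx|$ for some $C$ and $N$. Together with the regular variation of $H$, this proves \eqref{eq:tail}.

By Potter's bounds \cite[Theorem 1.5.6]{BGT}, for every $0<\vep<\alpha$,
\begin{equation}\label{eq:potter}
\nu_s(|x|>t)\le C_\vep\max(t^{-\alpha-\vep},t^{-\alpha+\vep}),\qquad s\ge1,\ t>0 .
\end{equation}
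Moreover $\limsup_s\nu_s(|x|>t)\le Ct^{-\alpha}$. So subsequential limits $\nu$ exist, have no mass at infinity, and lie in $\M_\alpha$. By \eqref{eq:bound} and \eqref{eq:potter}, $\nu_s(P_\rho f)\to\nu(P_\rho f)$ along the subsequence for every $f\in C_c$. It remains to show that
\begin{equation}\label{eq:jump}
Ef(X/s)=\sum_jEf(Y_j/s)+o(H(s)).
\end{equation}

Let $U$ and $U'$ be independent vectors with tails $O(H)$, and consider
\[
f((U+U')/s)-f(U/s)-f(U'/s).
\]
For fixed $\eta>0$, both norms exceed $\eta s$ with probability $O(H(s)^2)$. Outside this event the expression is bounded by twice the modulus of continuity of $f$ at $\eta$. It vanishes unless one of the norms exceeds $c_fs$, for a constant $c_f>0$. Letting $\eta\to0$, we see that its expectation is $o(H(s))$. With $X^{(n)}=\sum_{j>n}Y_j$, which has tail $O(H)$, induction gives
\[
Ef(X/s)=\sum_{j\le n}Ef(Y_j/s)+Ef(X^{(n)}/s)+o(H(s)).
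\]

By \eqref{eq:potter}, $P(|Y_j|>s)\le C\|\Psi_j\|^pH(s)$ for all $j$ and $s\ge1$. Denote symmetrization by a tilde. The Hoffmann-J\o rgensen inequality \cite[Proposition 6.7]{LT} gives
\[
P(|\widetilde X^{(n)}|>3s)\le4P(|\widetilde X^{(n)}|\ge s)^2+\sum_{j>n}P(|\widetilde Y_j|>s).
\]
For large $s$ we also have $P(|X^{(n)}|>4s)\le2P(|\widetilde X^{(n)}|>3s)$. Hence
\[
\limsup_{s\to\infty}\frac{P(|X^{(n)}|>s)}{H(s)}\le C\sum_{j>n}\|\Psi_j\|^p ,
\]
with $C$ independent of $n$. Letting $n\to\infty$ proves \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sums}]
By Theorems~\ref{t:generic} and~\ref{t:gauss} it is enough to treat an $\alpha$-cancellative filter. Its coefficients have no common null vector $x\ne0$, since otherwise $\delta_x\circledast\rho=0$. So Lemma~\ref{l:reduce} applies.

The equation $\nu\circledast\rho=\mu_X$ has only one solution in $\M_\alpha$, and this solution is non-zero. Hence $\nu_s\to\nu$ as $s\to\infty$. Regular variation of $H$ gives $\nu(t\,\cdot)=t^{-\alpha}\nu$, and then $P(|Z|>s)/H(s)\to\nu(|x|>1)>0$. Thus $Z$ is regularly varying with $\mu_Z=\nu/\nu(|x|>1)$, and the remaining assertions follow.
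\end{proof}

If the law of the noise is fixed before the filter is chosen, a simpler argument gives an almost sure statement in every dimension.

\begin{theorem}\label{t:fixed}
Let $(\Psi_j)\in\F_p$ with $\Psi_1$ invertible, and suppose that \eqref{eq:sum} converges a.s. If
\[
X_t=t\,\Psi_1Z_1+\sum_{j\ge2}\Psi_jZ_j
\]
is regularly varying with an index greater than $p$ for three distinct values $t>0$, then $Z$ is regularly varying. Consequently, if $Z$ is not regularly varying, the tuples $(\Psi_1,\dots,\Psi_q)$ for which $\sum_{j\le q}\Psi_jZ_j$ is regularly varying form a Lebesgue null set.
\end{theorem}

\begin{proof}
Rescale $\Psi_1$ so that the three values are $t_0=1$, $t_1$ and $t_2$. Let $H_i$ and $\mu_i$ be the tail function and tail measure of $X_{t_i}$. The differences of these vectors are multiples of $\Psi_1Z_1$. So \eqref{eq:tail} gives $H_i=O(H_k)$ for all $i,k$, and the three indices have a common value $\alpha$.

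Any sequence $s\to\infty$ has a subsequence along which $P(s^{-1}Z\in\cdot)/H_0(s)\to\nu$ and $H_i(s)/H_0(s)\to h_i\in(0,\infty)$. By Lemma~\ref{l:reduce}, $\nu\ne0$, and $\tau=\Psi_{1*}\nu$ satisfies
\[
t_{i*}\tau-\tau=h_i\mu_i-\mu_0,\qquad i=1,2 .
\]
Each of these equations has at most one solution in $\M_\alpha$, because $\|t_{i*}\sigma\|_\alpha=t_i^\alpha\|\sigma\|_\alpha$. The right-hand sides are homogeneous, so
\[
\tau=\frac{h_1\mu_1-\mu_0}{t_1^\alpha-1}=\frac{h_2\mu_2-\mu_0}{t_2^\alpha-1}.
\]

All the $\mu_i$ give mass one to $\{|x|>1\}$. If $\mu_1\ne\mu_2$, they are therefore linearly independent, and the last identity determines $h_1$, $h_2$ and $\tau$. If $\mu_1=\mu_2$, the identity forces $\mu_0=\mu_1$, and $\tau$ is a multiple of $\mu_0$. In both cases $\nu$ is homogeneous and $\nu/\nu(|x|>1)$ does not depend on the subsequence. So $Z$ is regularly varying.

A finite filter lies in every $\F_p$. The last assertion thus follows from Fubini's theorem, with polar coordinates for $\Psi_1$.
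\end{proof}

\begin{remark}\label{rk:open}
Fix $\alpha$, $d\ge2$ and $q\ge3$. We have not decided whether Lebesgue almost every filter of length $q$ is $\alpha$-regular variation determining. Theorem~\ref{t:sums}(ii) bounds the Gaussian measure of the exceptional set by $Ce^{-cd}$, while the null set in Theorem~\ref{t:fixed} depends on the noise. Example~\ref{ex:three} does not settle the question, since its exceptional index depends on the filter.
\end{remark}

\section{The inverse problem for products}\label{sec:products}

Finally we apply Theorem~\ref{t:generic} to Example~\ref{ex:prod}.

\begin{theorem}\label{t:products}
Let $d\ge2$ and $r>0$. There is a dense $G_\delta$ set of laws in $\Pl_r$ with the following property. If $A$ has such a law, $Z$ is independent of $A$, and $X=AZ$ is regularly varying with an index $\alpha\in(0,r)$, then $Z$ is regularly varying with index $\alpha$. Its tail measure is determined by $\mu_X$, and
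\[
\frac{P(s^{-1}X\in\cdot)}{P(|Z|>s)}\stackrel{v}{\longrightarrow}E[A_*\mu_Z],\qquad s\to\infty .
\]
\end{theorem}

\begin{proof}
Take the set given by Theorem~\ref{t:generic}, and let $\rho$ be the law of $A$. There is $c>0$ such that $P(|Ax|>c)\ge c$ for all unit vectors $x$. Otherwise compactness would give a unit vector with $Ax=0$ a.s., and then $\delta_x\circledast\rho=0$.

By independence, $H(cs)\ge c\,P(|Z|>s)$. So \eqref{eq:tail} and \eqref{eq:potter} hold. For $f\in C_c$ we have
\[
\nu_s(P_\rho f)=\frac{Ef(X/s)}{H(s)}\longrightarrow\mu_X(f).
\]
As in Lemma~\ref{l:reduce}, every subsequential limit $\nu$ of $(\nu_s)$ lies in $\M_\alpha$ and solves $\nu\circledast\rho=\mu_X$. The solution is unique because $\rho$ is $\alpha$-cancellative, and the proof ends as that of Theorem~\ref{t:sums}.
\end{proof}

\end{document}
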